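\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmab}{Theorem}
\renewcommand{\thethmab}{\Alph{thmab}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\FI}{FI}
\DeclareMathOperator{\VI}{VI}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\pr}{pr}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
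\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\title{Limit theories of Grassmann graphs and other distance-transitive families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Grassmann graph $J_q(n,k)$ has the $k$-dimensional subspaces of $\F_q^n$ as vertices, two being adjacent when they meet in dimension $k-1$. We fix $q$ and let both $k$ and $n-k$ grow. We show that every first-order sentence is then eventually true or eventually false, that the resulting theory is $\omega$-stable of Morley rank $\omega$, and we list all of its models. We do the same for the Hamming graphs. This answers questions of Benediktsson, Macpherson and Adler \cite{BMA}. Completeness and $\omega$-stability come from a single finiteness property of balls of fixed radius. They therefore also hold for the dual polar graphs, the forms graphs and the other classical distance-transitive families, as does a polynomial formula for the sizes of definable sets.
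\end{abstract}

\keywords{Grassmann graphs, Hamming graphs, limit theories, $\omega$-stability, FI-graphs}

\maketitle

\section{Introduction}

\subsection{Motivation}

Consider a family of finite graphs that depends on several integer parameters. Its \emph{limit theory} is the set of first-order sentences, in the language of graphs, which hold once all of the parameters are large enough. The limit theory is \emph{complete} if it contains every sentence or its negation.

Benediktsson, Macpherson and Adler \cite{BMA} recently studied the model theory of the Johnson graphs. In \cite[Section 6]{BMA} they ask for a similar analysis of the other families of distance-transitive graphs. For graphs built over a fixed finite field they raise the question of whether the limit theory is complete and, if it is, ask for its infinite models and their stability-theoretic properties. They also record that the infinite-dimensional hypercube is known to be $\omega$-stable. The known criteria for stability of sparse graphs \cite{PZ,AA} do not apply here, since the Hamming and Grassmann graphs contain the $1$-subdivision of every complete graph.

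We answer these questions by regarding each family as a functor. Let $\FI$ be the category of finite sets and injections \cite{CEF}, and let $\VI(q)$ be the category of finite-dimensional $\F_q$-spaces and linear injections. Ramos and White \cite{RW} call a functor from such a category to graphs \emph{vertex-stable} if all of its vertices come from objects of bounded size. The families that concern us grow too quickly to be vertex-stable. However, once a base vertex is chosen, the balls of each fixed radius do form a vertex-stable family. For $J_q(n,k)$ the relevant objects are pairs of vector spaces, of dimensions $k$ and $n-k$.

We call such a functor $G$ \emph{locally vertex-stable}, and we say that a family is \emph{modelled on $G$} if its balls are those of $G$ (see Definitions \ref{lvs} and \ref{modelled}). The functor extends to infinite sets and spaces by taking unions. Our structure theorem is the following.

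\begin{thmab}\label{structure}
Let $\X$ be a family modelled on a locally vertex-stable functor $G$, and let $M$ be an infinite ultraproduct of members of $\X$. Then:
\begin{enumerate}
\item $M$ is a disjoint union of copies of a vertex-transitive graph $G(a)$, where $a$ is the ultraproduct of the underlying objects. If the index set is countable, then the isomorphism type of $M$ depends only on the limits of the parameters;
\item every definable set of vertices, or else its complement, is covered by finitely many balls;
\item every ball has finite Morley rank, and $M$ is $\omega$-stable of Morley rank at most $\omega$.
\end{enumerate}
In particular, the limit theory of $\X$ is complete.
\end{thmab}

The principle that first-order properties are governed by balls is classical \cite{Ga}. Local vertex-stability lets us identify the balls of the ultraproduct exactly, and lets us do so for all radii at once.

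\subsection{Applications to stability}

We use the names of \cite[Chapter 9]{BCN} for distance-regular graphs. Wherever a finite field occurs, it is held fixed.

\begin{thmab}\label{families}
The limit theory of each of the following families is complete and $\omega$-stable, with Morley rank $\omega$ and Morley degree $1$:
\begin{enumerate}
\item the Grassmann graphs and the Johnson graphs;
\item the Hamming graphs, with either a fixed or a growing alphabet;
\item the bilinear, alternating and Hermitian forms graphs;
\item the dual polar graphs of any one type;
\item the doubled odd and doubled Grassmann graphs, the halved cubes and the half dual polar graphs;
\item the odd graphs, folded cubes, folded halved cubes and folded Johnson graphs.
\end{enumerate}
\end{thmab}

The Johnson graphs are the subject of \cite{BMA}, and are included only for comparison. Apart from the polygons, the list contains every family of distance-transitive graphs of unbounded diameter of which we are aware. In each family, every formula has bounded VC-dimension (Corollary \ref{vc}). For the Grassmann graphs this fails if the field is allowed to grow (Proposition \ref{field}).

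\subsection{Applications to models}

For infinite cardinals $\kappa$ and $\lambda$, write $\Gamma_q(\kappa,\lambda)$ for the value of the Grassmann functor of Example \ref{grassmann} on spaces of dimensions $\kappa$ and $\lambda$. Infinite analogues of the classical distance-transitive graphs go back at least to \cite{Ca}. The \emph{weak product} of a collection of pointed sets is the graph on those tuples which leave the base point in only finitely many coordinates, two tuples being adjacent when they differ in exactly one coordinate.

\begin{thmab}\label{models}
\leavevmode
\begin{enumerate}
\item The models of the limit theory of the graphs $J_q(n,k)$ are exactly the non-empty disjoint unions of graphs $\Gamma_q(\kappa,\lambda)$. Two such components are isomorphic if and only if their unordered pairs $\{\kappa,\lambda\}$ agree. The number of models of cardinality $\aleph_\alpha$ is $\aleph_0$ if $\alpha$ is finite, and $2^{|\alpha|}$ otherwise.
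\item The models of the limit theory of the Hamming graphs $H(d,m)$ are exactly the non-empty disjoint unions of weak products of infinitely many sets. These sets all have size $m$ if $m$ is fixed, and are arbitrary infinite sets if $m$ grows.
\end{enumerate}
\end{thmab}

\begin{remark}
For the other families in Theorem \ref{families} we construct models in Proposition \ref{unions}, but we do not claim that the list is complete. We also leave aside the question in \cite{BMA} about general set-defined families.
\end{remark}

\subsection{Enumerative applications}

Subgraph counts in a vertex-stable family are eventually polynomial \cite{RW}. Under our weaker hypothesis we can count the solutions of any first-order formula.

\begin{thmab}\label{counting}
Let $\X$ be as in Theorem \ref{structure}, and let $\varphi(x,\bar y)$ be a formula. There is a finite set $\Pi$ of rational polynomials with the following property. For every $X\in\X$, with underlying object $(a_1,\dots,a_h)$, and every tuple $\bar b$ in $X$, one of the sets $\varphi(X,\bar b)$ and $\neg\varphi(X,\bar b)$ has size $\pi(|a_1|,\dots,|a_h|)$ for some $\pi\in\Pi$.
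\end{thmab}

For $J_q(n,k)$ these are polynomials in $q^k$ and $q^{n-k}$. Exact counting results of this kind are studied systematically in \cite{AMSW}.

\subsection{Outline}

Section \ref{background} collects what we need from model theory and linear algebra. Section \ref{main} introduces local vertex-stability, verifies it in our examples, and proves Theorem \ref{structure}. Theorems \ref{families}, \ref{models} and \ref{counting} are proved in Section \ref{applications}. Section \ref{alterations} considers what happens when the adjacency relation or the field is changed.

\section{Background}\label{background}

\subsection{Ultraproducts and ranks}

Graphs are simple, and balls are induced subgraphs. Definable sets may use parameters. Given an ultrafilter $\U$, the phrase \emph{for most $i$} means for a set of indices in $\U$. Besides \L o\'s's theorem and the Tarski--Vaught test, we use the following facts from \cite{CK}.
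\begin{enumerate}
\item[(U1)] An infinite ultraproduct of finite graphs is $\aleph_1$-saturated.
\item[(U2)] An infinite ultraproduct of countably many finite sets has size $2^{\aleph_0}$.
\item[(U3)] An ultrapower of an ultraproduct is an ultraproduct of the same structures. Every structure elementarily equivalent to $M$ embeds elementarily in an ultrapower of $M$.
\item[(U4)] For every cardinal $\kappa$ there is an ultrafilter for which the ultrapower of every infinite set has size at least $\kappa$.
\end{enumerate}

Morley rank $\RM$ can be computed in any $\aleph_0$-saturated model. A definable set has rank at least $0$ if it is non-empty, and rank at least $\alpha+1$ if it contains infinitely many disjoint definable sets of rank at least $\alpha$. A countable theory is $\omega$-stable if and only if $x=x$ has ordinal rank. In that case the Lascar rank $U$ is at most the Morley rank, is unchanged by passing to an interalgebraic tuple, and satisfies $U(xy/C)\geq U(x/yC)+U(y/C)$. See \cite{TZ} for these facts.

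\subsection{Sets and vector spaces}

Throughout, $\C=\C_1\times\dots\times\C_h$, where each factor is $\FI$ or some $\VI(q)$. An \emph{object} is a tuple $a=(a_1,\dots,a_h)$ of sets and vector spaces of the corresponding kinds, and we allow these to be infinite. The objects of $\C$ itself are called \emph{finite}. The dimension of a set is its cardinality, and $\dim a=\sum_t\dim a_t$.

Subobjects, embeddings, intersections and sums are taken coordinatewise, the sum of two subsets being their union. For a subobject $e\subseteq a$, we write $\Aut(a/e)$ for the group of automorphisms of $a$ which fix $e$ pointwise.

\begin{lemma}\label{orbit}
Let $e\subseteq a$, let $c$ be finite, and let $f,g:c\to a$ be embeddings. Suppose that $f^{-1}(e)=g^{-1}(e)$, and that $f$ and $g$ agree on this subobject. Then $g=\sigma f$ for some $\sigma\in\Aut(a/e)$. In particular, if $e$ is finite then $\Aut(a/e)$ has finitely many orbits on embeddings $c\to a$.
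\end{lemma}

\begin{proof}
We may work in one coordinate. For vector spaces, extend a basis of $f^{-1}(e)$ to a basis of $c$ by adding $v_1,\dots,v_j$. The vectors $f(v_i)$ are independent modulo $e$, and so are the vectors $g(v_i)$. Extend each list to a basis of a complement of $e$, and let $\sigma$ match the two bases. The argument for sets is the same.
\end{proof}

\section{Locally vertex-stable graphs}\label{main}

\subsection{Definitions and examples}

\begin{definition}\label{lvs}
A \textbf{pointed $\C$-graph} is a functor $G$ from $\C$ to finite connected graphs with a base vertex $o$, whose transition maps preserve $o$ and all distances. For $c\subseteq a$ we identify $G(c)$ with its image in $G(a)$. We call $G$ \textbf{locally vertex-stable} if:
\begin{enumerate}
\item for each vertex $x$ of $G(a)$ there is a least subobject $\supp x\subseteq a$ such that $x\in G(\supp x)$;
\item for each $r$ there is a number $D(r)$, independent of $a$, such that $\dim\supp x\leq D(r)$ whenever $\dist(o,x)\leq r$.
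\end{enumerate}
\end{definition}

The second condition is the vertex-stability of \cite{RW}, applied to each ball about $o$.

For an infinite object $a$, let $G(a)$ be the union of the graphs $G(c)$ over all finite $c\subseteq a$. This construction is functorial, it preserves distances, and both conditions continue to hold. By minimality, $\supp G(f)x=f(\supp x)$ for every embedding $f$. The group $\Aut(a/e)$ acts on $G(a)$ and fixes $G(e)$ pointwise. If $e$ is finite, then it has finitely many orbits on each ball about $o$, by condition (2) and Lemma \ref{orbit}.

\begin{definition}\label{modelled}
A family $\X$ of finite connected graphs is \textbf{modelled on $G$} if each $X\in\X$ is assigned a finite object $a(X)$ and a radius $r(X)\in\N\cup\{\infty\}$ such that:
\begin{enumerate}
\item for every vertex $v$ of $X$, the balls of radius $r(X)$ about $v$ in $X$ and about $o$ in $G(a(X))$ are isomorphic, by a map taking $v$ to $o$;
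\item for each $N\in\N$, only finitely many $X\in\X$ have $|X|\leq N$ or $r(X)\leq N$.
\end{enumerate}
The \textbf{parameters} of $X$ are the $h$ dimensions of the coordinates of $a(X)$. We always assume that $\X$ has members whose parameters are all arbitrarily large.
\end{definition}

If $G(a)$ is vertex-transitive, then $X=G(a)$ satisfies the first condition with $r(X)=\infty$. This is the case in Examples \ref{grassmann}--\ref{polar}, where we omit the one-vertex graphs from the family. The distance formulas used below can be found in \cite[Chapter 9]{BCN}.

\begin{example}\label{grassmann}
Let $\C=\VI(q)\times\VI(q)$. The vertices of $G(A,B)$ are the subspaces of $A^*\oplus B$ of dimension $\dim A$, with $\dist(W,W')=\dim W/(W\cap W')$ and $o=A^*$. Thus $G(A,B)$ is $J_q(n,k)$, with $k=\dim A$ and $n-k=\dim B$.

For $(A_0,B_0)\subseteq(A,B)$, put $K=\Ann(A_0)\subseteq A^*$ and $L=A^*\oplus B_0$. Then $L/K=A_0^*\oplus B_0$, and the transition map takes a subspace of $L/K$ to its preimage in $L$. This map preserves distances, and its image is $\{W:K\subseteq W\subseteq L\}$. Hence
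\[
\supp W=\bigl(\Ann(W\cap A^*),\ \pr_B(W)\bigr).
\]
Both of these spaces have dimension $\dist(o,W)$.
\end{example}

\begin{example}\label{hamming}
Let $\C=\FI\times\FI$. The Johnson graphs arise from the subsets of $A\sqcup B$ of size $|A|$, with $o=A$. Transition maps add the new elements of $A$ to every subset, and $\supp W=(A\setminus W,\,B\cap W)$.

The Hamming graphs arise from the functions $A\to B\sqcup\{0\}$, with $o$ the zero function. Transition maps extend by zero. The support of a function consists of its non-zero positions and its non-zero values. To keep the alphabet fixed, we fix $B$ and take $\C=\FI$.
\end{example}

\begin{example}\label{forms}
Let the vertices be the bilinear forms on $A^*\times B^*$, or the alternating forms on $A^*$, or the Hermitian forms on $A^*$. The base vertex is $0$, and transition maps are pullbacks. The distance between two forms is the rank of their difference, or half of it in the alternating case. The support of a form is the annihilator of its radical (of each of its two radicals in the bilinear case), and its dimension is the rank.
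\end{example}

\begin{example}\label{polar}
A polar space of a given type has the form $(A^*\oplus A)\perp Z$, where $A^*\oplus A$ is hyperbolic and $Z$ is a fixed anisotropic space. In the unitary case $A^*$ means the conjugate dual. Let $G(A)$ be the dual polar graph, whose vertices are the maximal totally singular subspaces, and put $o=A^*$. Distances are as in Example \ref{grassmann}.

For $A_0\subseteq A$ and $K=\Ann(A_0)$ we have $K^\perp/K=(A_0^*\oplus A_0)\perp Z$, and the transition map again takes preimages. Its image consists of the vertices which contain $K$. Hence $\supp W=\Ann(W\cap A^*)$, which has dimension $\dist(o,W)$.
\end{example}

\begin{example}\label{derived}
In the Grassmann and Johnson constructions, allow $W$ to have dimension either $\dim A$ or $\dim A+1$, and join two vertices when one properly contains the other. The distance is now $\dim(W+W')-\dim(W\cap W')$, and supports are as before. When $\dim B=\dim A+1$ we obtain the doubled Grassmann and doubled odd graphs. These are vertex-transitive, so they form modelled families.

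If every $G(a)$ is bipartite, we may keep only the vertices at even distance from $o$ and halve all distances. This preserves local vertex-stability, and gives the halved cubes and the half dual polar graphs.
\end{example}

\begin{example}\label{folded}
The graphs in part (6) of Theorem \ref{families} are the antipodal quotients of the doubled odd graphs, the cubes, the halved cubes of even dimension, and the graphs $J(2k,k)$. If the cover has diameter $\Delta$, then the quotient map is an isomorphism on balls of radius $r$ whenever $2r+1<\Delta$. Each of these families is therefore modelled on the same functor as its cover.
\end{example}

\subsection{Local vertex-stability and its consequences}

From now on $G$ is locally vertex-stable. We first show that $G$ commutes with ultraproducts near the base vertex.

\begin{lemma}\label{commute}
Let $a_i$ be finite objects, and let $a=\prod_\U a_i$. Then there is an isomorphism $\theta$ from $G(a)$ onto the component of $o$ in $\prod_\U G(a_i)$, with $\theta(o)=o$.
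\end{lemma}

\begin{proof}
Let $c$ be finite. Every embedding $f:c\to a$ is represented by maps $f_i:c\to a_i$ which are embeddings for most $i$. Any two representations agree for most $i$. Conversely, every sequence of embeddings represents an embedding. For $x\in G(c)$, set
\[
\theta(G(f)x)=[G(f_i)x].
\]
Any two finite subobjects of $a$ lie in a third. Computing in that third subobject shows that $\theta$ is well defined and preserves distances.

Now let $v=[v_i]$ be at distance at most $r$ from $o$. For most $i$ we can write $v_i=G(f_i)x_i$, where $f_i:c_i\to a_i$, $x_i\in G(c_i)$ and $\dim c_i\leq D(r)$. Up to isomorphism there are only finitely many pairs $(c_i,x_i)$. We may therefore take them equal to a single pair $(c,x)$ for most $i$. Then $v=\theta(G(f)x)$ for $f=[f_i]$.
\end{proof}

For the rest of this section, $M=\prod_\U X_i$ is an infinite ultraproduct of members of a family modelled on $G$. We put $a_i=a(X_i)$ and $a=\prod_\U a_i$.

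\begin{lemma}\label{components}
For each vertex $v$ of $M$, there is an isomorphism from the component of $v$ to $G(a)$ which takes $v$ to $o$. If $G(a)$ has finite diameter, then $M$ is connected. Otherwise $M$ has at least $2^{\aleph_0}$ components.
\end{lemma}

\begin{proof}
Since $M$ is infinite, $r(X_i)\to\infty$ along $\U$. Write $v=[v_i]$, and choose isomorphisms of the balls about $v_i$ as in Definition \ref{modelled}. Their ultraproduct identifies the component of $v$ with the component of $o$ in $\prod_\U G(a_i)$. Now apply Lemma \ref{commute}.

If $G(a)$ has finite diameter $\Delta$, then no two vertices of $M$ are at distance exactly $\Delta+1$. The same holds in most $X_i$. These graphs are connected, so they have diameter at most $\Delta$, and hence so does $M$.

Otherwise, $X_i$ contains a geodesic of length $\ell_i$, where $\ell_i\to\infty$ along $\U$. For real $t\in[0,1]$, the vertices in position $\lfloor t\ell_i\rfloor$ define a vertex of $M$. Different values of $t$ give vertices in different components.
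\end{proof}

It follows that $G(a)$ is vertex-transitive. We will often use that an automorphism of one component extends to $M$ by the identity.

\begin{lemma}\label{far}
Let $\varphi(x,\bar b)$ be a formula with parameters in $M$. For some $r$, it has the same truth value at all vertices whose distance from every entry of $\bar b$ exceeds $r$. If $M$ is disconnected, this is also its value on every component which misses $\bar b$.
\end{lemma}

\begin{proof}
We may assume that $\bar b$ is non-empty. If $M$ is connected, take $r$ to be its diameter. Otherwise, by Lemma \ref{components}, any two vertices in components which miss $\bar b$ are related by an automorphism fixing $\bar b$. After negating $\varphi$ if necessary, we may assume that it holds at all such vertices. The countable set of conditions
\[
\{\neg\varphi(x,\bar b)\}\cup\{\dist(x,b_j)>r: r\in\N,\ b_j\in\bar b\}
\]
is then not realized in $M$. By (U1), some finite subset of it is not realized.
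\end{proof}

We turn to ranks. For a finite subobject $c\subseteq a$ and a vertex $x\in G(a)$, put
\[
\delta(x/c)=\dim(\supp x+c)-\dim c.
\]
If $c\subseteq c'$, then $\delta(x/c')\leq\delta(x/c)$. Equality holds if and only if $(\supp x+c)\cap c'=c$.

\begin{lemma}\label{rank}
Identify a component of $M$ with $G(a)$. Let $Y$ be a definable subset of a ball about $o$, and suppose that those of its parameters which lie in this component belong to $G(c)$, with $c$ finite. If $\delta(x/c)\leq j$ for all $x\in Y$, then $\RM(Y)\leq j$.
\end{lemma}

\begin{proof}
We use induction on $j\geq-1$, where the case $j=-1$ says that $Y$ is empty. The set $Y$ is invariant under $\Aut(a/c)$, and consists of a finite number $N$ of orbits.

Suppose that $\RM(Y)>j$. Then $Y$ contains disjoint definable sets $Y_0,\dots,Y_N$, each of rank at least $j$. Choose a finite $c'\supseteq c$ such that $G(c')$ contains all of their parameters in this component. By induction, each $Y_i$ contains a vertex $x_i$ with $\delta(x_i/c')\geq j$. Since $\delta(x_i/c)\leq j$, we have
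\[
(\supp x_i+c)\cap c'=c \qquad (0\leq i\leq N).
\]

Two of these vertices lie in the same orbit, say $x_1=G(\sigma)x_0$ with $\sigma\in\Aut(a/c)$. Consider two embeddings of $\supp x_0+c$ in $a$, namely the inclusion and the restriction of $\sigma$. Under each of them the preimage of $c'$ is $c$, and they agree on $c$. By Lemma \ref{orbit}, some element of $\Aut(a/c')$ takes $x_0$ to $x_1$. This group preserves $Y_0$, which contradicts $Y_0\cap Y_1=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
The first assertion of (1) is Lemma \ref{components}. Suppose that the index set is countable. By (U2), each coordinate of $a$ has dimension $2^{\aleph_0}$ if the corresponding parameter tends to infinity, and otherwise its dimension is the finite limit of that parameter. So the limits determine $G(a)$. They also determine the number of components, which is $1$ or $2^{\aleph_0}$ by Lemma \ref{components} and (U2).

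Part (2) follows from Lemma \ref{far}.

For (3), Lemma \ref{rank} with $\dim c=0$ shows that every ball of radius $r$ has Morley rank at most $D(r)$. By (2), every definable set of vertices or its complement therefore has finite rank. In particular, there are no two disjoint definable sets of rank at least $\omega$. Hence $\RM(M)\leq\omega$, the Morley degree is $1$ if equality holds, and $M$ is $\omega$-stable.

Finally, suppose that a sentence and its negation each hold in members of $\X$ with arbitrarily large parameters. Form two sequences of such members with all parameters tending to infinity. Their non-principal ultraproducts are isomorphic by (1), which contradicts \L o\'s's theorem.
\end{proof}

\section{Applications}\label{applications}

\subsection{Consequences for stability}

Let $u$ and $v$ be at distance $r$ in a distance-regular graph. As usual, $c_r$ and $b_r$ denote the numbers of neighbours of $v$ at distance $r-1$ and $r+1$ from $u$, respectively.

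\begin{proof}[Proof of Theorem \ref{families}]
By Examples \ref{grassmann}--\ref{folded}, Theorem \ref{structure} applies to each family. In view of its proof, it only remains to show that the Morley rank is infinite.

The intersection arrays in \cite[Chapter 9]{BCN} show that, in each family and for each fixed $r$, the number $c_r$ is eventually constant while $b_r\to\infty$. For example, $J_q(n,k)$ has $c_r=[r]^2$ and $b_r=q^{2r+1}[k-r][n-k-r]$, where $[j]=(q^j-1)/(q-1)$.

Let $M$ be an ultraproduct in which all parameters tend to infinity. Since each $b_i$ is infinite in $M$, we can use (U1) to choose a geodesic $x_0,\dots,x_r$ with $x_{i+1}\notin\acl(x_0,\dots,x_i)$ for all $i$. Since each $c_i$ is finite, $x_i\in\acl(x_0,x_{i+1})$. Therefore
\[
\RM(M)\geq U(x_r/x_0)=U(x_1\dots x_r/x_0)\geq r,
\]
and $r$ was arbitrary.
\end{proof}

Part (3) of Theorem \ref{structure} does not require all of the parameters to grow. It therefore gives bounds that hold throughout a family.

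\begin{corollary}\label{vc}
Let $\X$ be modelled on $G$, and let $\varphi(\bar x,\bar y)$ be a formula. For some $N$, no member of $\X$ contains tuples $\bar u_1,\bar v_1,\dots,\bar u_N,\bar v_N$ such that $\varphi(\bar u_i,\bar v_j)$ holds exactly when $i\leq j$. In particular, $\varphi$ has bounded VC-dimension on $\X$.
\end{corollary}

\begin{proof}
Otherwise $\varphi$ would have the order property in an infinite ultraproduct of members of $\X$, and that ultraproduct is stable.
\end{proof}

\subsection{Consequences for models}

In this subsection $\X$ is one of the families of Theorem \ref{families}, and $T$ is its limit theory. By a \emph{standard model} we mean an ultraproduct $M$ in which all parameters tend to infinity. Its components are copies of $G(b)$, for an object $b$ with all coordinates infinite, and they have infinite diameter.

By (U3), every model of $T$ embeds elementarily in a standard model. By (U3) and (U4), there are standard models in which the dimensions of all coordinates of $b$, and the number of components, exceed any given cardinal. For the last point, apply (U4) to an infinite set of vertices lying in distinct components.

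\begin{lemma}\label{tv}
Let $M_0$ be a non-empty induced subgraph of a standard model $M$. Suppose that each component $\Gamma$ of $M$ which meets $M_0$ has the following property: for every finite $F\subseteq M_0\cap\Gamma$ and every $x\in\Gamma$, some automorphism of $\Gamma$ fixes $F$ pointwise and moves $x$ into $M_0$. Then $M_0$ is an elementary substructure of $M$.
\end{lemma}

\begin{proof}
Taking $F$ to be a single vertex shows that $M_0\cap\Gamma$ is unbounded. We apply the Tarski--Vaught test. Suppose that $\varphi(x,\bar b)$ holds in $M$, with $\bar b$ in $M_0$. If the component of $x$ meets $\bar b$, then the hypothesis moves $x$ into $M_0$ while fixing $\bar b$. If it does not, then by Lemma \ref{far} every vertex far enough from $\bar b$ satisfies the formula, and $M_0$ contains such a vertex.
\end{proof}

\begin{proposition}\label{unions}
Every non-empty disjoint union of graphs $G(a)$, in which each object $a$ has all coordinates infinite, is a model of $T$.
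\end{proposition}

\begin{proof}
Take a standard model large enough that the graphs $G(a)$ can be placed in distinct components $G(b)$, each by an inclusion $a\subseteq b$. Let $F\subseteq G(a)$ be finite and let $x\in G(b)$. Choose a finite $c\subseteq a$ with $F\subseteq G(c)$. There is an embedding of $c+\supp x$ in $a$ which is the identity on $c$. By Lemma \ref{orbit}, it extends to an element of $\Aut(b/c)$. Now apply Lemma \ref{tv}.
\end{proof}

To show that the Grassmann graphs have no other models, we need some standard facts about their geometry. Write $\PP(A)$ for the set of $1$-dimensional subspaces of $A$. An \emph{$m\times m$ grid} is the graph on $\{1,\dots,m\}^2$ in which two pairs are adjacent when they agree in exactly one coordinate.

\begin{lemma}\label{geometry}
Let $G$ be the Grassmann functor, and let $A$ and $B$ have dimension at least $2$, possibly infinite. Then the following hold in $G(A,B)$.
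\begin{enumerate}
\item If $\dist(x,x')=r\geq1$, then the neighbours of $x$ at distance $r-1$ from $x'$ form an $[r]\times[r]$ grid. This grid lies in every $G(c)$ which contains $x$ and $x'$.
\item If $x\neq o$ has support $(A_0,B_0)$, then the supports of the neighbours of $o$ which are closer to $x$ are exactly the pairs in $\PP(A_0)\times\PP(B_0)$.
\item Each pair in $\PP(A)\times\PP(B)$ is the support of exactly $q$ neighbours of $o$. Two distinct neighbours of $o$ are adjacent if and only if their supports agree in at least one coordinate. They have equal supports if and only if they have the same closed neighbourhood among the neighbours of $o$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any finite set of vertices lies in the value of $G$ on a finite subobject, so we may assume that $A$ and $B$ are finite.

For (1), write $x=W$, $x'=W'$ and $K=W\cap W'$. Let $Z$ be one of the neighbours in question. Then $H=Z\cap W$ is a hyperplane of both $Z$ and $W$, and $E=Z\cap W'$ has dimension $\dim K+1$. The space $H\cap E=Z\cap K$ has dimension at least $\dim E-1$, so it equals $K$. Hence $Z=H+E$.

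Conversely, every hyperplane $H$ of $W$ containing $K$, together with every $E$ such that $K\subseteq E\subseteq W'$ and $\dim E/K=1$, gives such a neighbour. Modulo $K$, the intersection of $H+E$ with $H'+E'$ is $(H\cap H')\oplus(E\cap E')$. So these vertices form a grid. They all lie between $W\cap W'$ and $W+W'$, which gives the last claim of (1).

For (2), take $W=A^*$ and $W'=x$ in this description. The vertex $H+E$ has support $(\Ann H,\pr_BE)$. Moreover $K=\Ann A_0$, and $\pr_B$ induces an isomorphism $W'/K\to B_0$.

For (3), the value of $G$ on a pair of $1$-dimensional spaces has $q+1$ vertices, one of which is $o$. Two neighbours $Z$ and $Z'$ of $o$ are adjacent if $Z\cap o=Z'\cap o$ or $Z+o=Z'+o$. If neither holds, then $Z\cap Z'\subseteq(Z+o)\cap(Z'+o)=o$. In that case $Z\cap Z'$ is the intersection of two distinct hyperplanes of $o$, so $Z$ and $Z'$ are not adjacent. The last claim follows, because $\PP(A)$ and $\PP(B)$ each have at least two elements.
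\end{proof}

\begin{proof}[Proof of Theorem \ref{models}]
Let $M_0$ be a model of $T$, embedded elementarily in a standard model $M$. Each component $C$ of $M_0$ is the intersection of $M_0$ with a component of $M$. We identify the latter with $G(b)$ in such a way that $o\in C$. Any finite subset of $G(b)$ which is definable with parameters from $C$ is contained in $C$. In both families this has the following consequence.
\begin{quote}
$(*)$\quad If $x,x'\in C$, then $C$ contains every neighbour of $x$ which is closer to $x'$. In particular, it contains the common neighbours of any two of its vertices at distance $2$.
\end{quote}

\emph{Grassmann graphs.} Let $R$ be the set of supports of those neighbours of $o$ which lie in $C$. By Lemma \ref{geometry}(3), the neighbours of $o$ with the same support as a given one form a finite definable set. So $C$ contains every neighbour of $o$ whose support is in $R$.

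Suppose that $(p,u),(p',u')\in R$, with $p\neq p'$ and $u\neq u'$. Choose $y,y'\in C$ with these supports. They are at distance $2$, and their common neighbours form a grid which contains $o$. This grid has a vertex $x$ at distance $2$ from $o$, and $x\in C$ by $(*)$. Lemma \ref{geometry}(2) shows that $\supp x=(p+p',u+u')$. The same lemma and $(*)$ then give
\begin{equation}\label{closure}
\PP(p+p')\times\PP(u+u')\subseteq R.
\end{equation}

In particular $(p,u')\in R$, and this conclusion is trivial when $p=p'$ or $u=u'$. Hence $R$ is a product $R_1\times R_2$. Since $M_0$ is elementary, $C$ contains arbitrarily many pairwise non-adjacent neighbours of $o$, so $R_1$ and $R_2$ are infinite. By \eqref{closure}, each of them is closed under joining lines. Thus $R=\PP(A)\times\PP(B)$, for a subobject $(A,B)\subseteq b$ with $A$ and $B$ infinite.

We claim that $C=G(A,B)$. If $x\in C$, then $(*)$ and Lemma \ref{geometry}(2) show that $\supp x\subseteq(A,B)$. Conversely, let $x\in G(A,B)$ be at distance $r$ from $o$. We have seen that $x\in C$ if $r\leq1$. If $r\geq2$, then by Lemma \ref{geometry}(1) the vertex $x$ has two distinct non-adjacent neighbours in $G(A,B)$ at distance $r-1$ from $o$. These lie in $C$ by induction, so $x\in C$ by $(*)$. Together with Proposition \ref{unions}, this gives the list of models.

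Next we compare components. The graph $G(A,B)$ is vertex-transitive. Indeed, suppose that $x$ has support $(A_0,B_0)$. Choose complements to $A_0$ and $B_0$, and an element of $\mathrm{GL}(A_0^*\oplus B_0)$ which takes $x$ to $o$. Extending this element by the identity gives compatible automorphisms of the graphs $G(c)$, for all finite $c\supseteq(A_0,B_0)$.

By Lemma \ref{geometry}(3), the neighbourhood of a vertex determines the unordered pair $\{|\PP(A)|,|\PP(B)|\}$, which is $\{\dim A,\dim B\}$. On the other hand, taking annihilators in $(A^*\oplus B)^*=B^*\oplus A$ defines a natural isomorphism $G(A,B)\cong G(B,A)$ on finite objects, and hence on all objects.

A model of cardinality at most $\aleph_\alpha$ is therefore given by a function from unordered pairs of infinite cardinals at most $\aleph_\alpha$ to multiplicities at most $\aleph_\alpha$. There are $\aleph_0$ such functions if $\alpha$ is finite, and $2^{|\alpha|}$ otherwise. The count is unchanged if we require $\Gamma_q(\aleph_\alpha,\aleph_\alpha)$ to occur, and this forces the cardinality to be exactly $\aleph_\alpha$.

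\emph{Hamming graphs.} Here $G(b)$ is a weak product of infinitely many copies of one alphabet. Let $B_i$ be the set of values taken by the vertices of $C$ in coordinate $i$, so that $0\in B_i$. By $(*)$, for each $\beta\in B_i$ the set $C$ contains the vertex which has value $\beta$ in coordinate $i$ and is zero elsewhere. A vertex with $r\geq2$ non-zero coordinates is a common neighbour of two of its restrictions to $r-1$ of those coordinates. By induction and $(*)$, it follows that $C$ is the weak product of the sets $B_i$.

Since $M_0$ is elementary, $o$ has arbitrarily many pairwise non-adjacent neighbours in $C$. So infinitely many $B_i$ differ from $\{0\}$. For the same reason, each edge of $C$ lies in exactly $m-2$ triangles if $m$ is fixed, and in infinitely many triangles if $m$ grows. So the non-trivial sets $B_i$ have the stated sizes.

Conversely, place any collection of such weak products in distinct components of a sufficiently large standard model. Let $C$ be one of them, let $F\subseteq C$ be finite, and let $x$ be a vertex of the ambient component. Exchange each non-zero coordinate of $x$ which is not a coordinate of $C$ with a coordinate of $C$ on which $x$ and all of $F$ vanish. Then, in each coordinate $i$ where $x$ is non-zero, permute the alphabet so as to move its value into $B_i$ while fixing $0$ and the values taken by $F$. This moves $x$ into $C$ and fixes $F$, so Lemma \ref{tv} applies.
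\end{proof}

\subsection{Enumerative consequences}

\begin{proof}[Proof of Theorem \ref{counting}]
We may assume that $\bar y$ is non-empty. Enumerate $\Q[t_1,\dots,t_h]$ as $\pi_1,\pi_2,\dots$. If the theorem fails, then for each $i$ there are $X_i\in\X$ and $\bar b_i$ for which none of $\pi_1,\dots,\pi_i$ gives the size of either set. Let $(M,\bar b)$ be a non-principal ultraproduct of this sequence. It is enough to find one polynomial which works for most $i$. If $M$ is finite, a constant polynomial does, so we assume that $M$ is infinite.

By Lemma \ref{far}, after negating $\varphi$ if necessary, $\varphi(M,\bar b)$ lies in finitely many balls. We may take these to be centred at entries of $\bar b$ in distinct components. The corresponding balls in $X_i$ are disjoint and cover $\varphi(X_i,\bar b_i)$ for most $i$. We can therefore count in one ball at a time.

Use the isomorphisms from the proof of Lemma \ref{components} to identify this ball with a ball about $o$ in $G(a)$, and its factors with balls about $o$ in the graphs $G(a_i)$. Choose a finite $c\subseteq a$ such that $G(c)$ contains the entries of $\bar b$ in this component. The set to be counted is a union of finitely many orbits of $\Aut(a/c)$.

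Let $O$ be the orbit of a vertex $x$, and put $c'=c+\supp x$. By Lemma \ref{orbit}, $O$ consists of the vertices $G(f)x$, where $f:c'\to a$ extends the inclusion of $c$. Represent that inclusion by embeddings $\iota_i:c\to a_i$. Then $O$ is the ultraproduct of the sets
\[
O_i=\{G(f)x: f:c'\to a_i\text{ is an embedding which extends }\iota_i\}.
\]
By \L o\'s's theorem, for most $i$ the set to be counted is the disjoint union of the corresponding sets $O_i$.

Suppose that $G(f)x=G(f')x$ for two such embeddings. Then $f(\supp x)=f'(\supp x)$, and so $f(c')=f'(c')$. Thus $f'=f\sigma$, where $\sigma$ lies in the stabilizer $S$ of $x$ in the finite group $\Aut(c'/c)$. Counting embeddings now gives
\[
|O_i|=\frac1{|S|}\prod_{t=1}^h\ \prod_{j=\dim c_t}^{\dim c'_t-1}\bigl(|(a_i)_t|-\nu_t(j)\bigr),
\]
where $\nu_t(j)=j$ if $\C_t=\FI$, and $\nu_t(j)=q^j$ if $\C_t=\VI(q)$. This is a fixed polynomial in the numbers $|(a_i)_t|$. Summing over the orbits and the balls gives the polynomial we need.
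\end{proof}

\section{Variations}\label{alterations}

\subsection{Other adjacency relations}

Fix a finite set $J$ of positive integers. In each member of one of our families, join two vertices when their distance lies in $J$. For example, we may join two $k$-dimensional subspaces when their intersection has a fixed codimension $j$ in each. The new adjacency relation is defined by a single formula in the old one. Completeness of the limit theory, $\omega$-stability, Corollary \ref{vc} and Theorem \ref{counting} therefore all carry over.

\subsection{Varying the field}

The assumption that the field is fixed cannot be dropped.

\begin{proposition}\label{field}
Let $\X$ be a set of Grassmann graphs $J_q(n,k)$ with $3\leq k\leq n-2$. The following are equivalent:
\begin{enumerate}
\item only finitely many values of $q$ occur in $\X$;
\item every ultraproduct of members of $\X$ is $\omega$-stable;
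\item every formula has bounded VC-dimension on $\X$.
\end{enumerate}
\end{proposition}

\begin{proof}
If (1) holds, then $q$ is constant for most indices in any ultraproduct, and Theorem \ref{structure} gives (2). As in Corollary \ref{vc}, (2) implies (3).

For the remaining implication, choose neighbours $y_0$ and $y_1$ of $o$ in $G(A,B)$ with supports $(p_0,u)$ and $(p_1,u)$, where $p_0\neq p_1$. By Lemma \ref{geometry}(3), the neighbours of $o$ which are equal or adjacent to each of $y_0$ and $y_1$ are those whose support has second coordinate $u$. Their quotient by the definable relation of having equal supports is $\PP(A)$. By Lemma \ref{geometry}(2), three points of this quotient are collinear if and only if some vertex at distance $2$ from $o$ is adjacent to a representative of each.

So the projective space $\PP(A)$ is interpretable with parameters, uniformly in $q$, $n$ and $k$. Since $\dim A\geq3$, the classical coordinatization interprets $\F_q$ uniformly as well. If $q$ is unbounded, then some ultraproduct of members of $\X$ interprets an infinite ultraproduct of finite fields. Such a field has the independence property by Duret's theorem \cite{Du}, so (3) fails.
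\end{proof}

\end{document}
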